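\documentclass[twoside, a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal uniform Glasner property for dilations of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasner proved that every infinite set $X \subset \bT = \bR/\bZ$ has $\epsilon$-dense dilates $nX$ for all $\epsilon>0$. By work of Berend-Peres and Alon-Peres, the least number $k(\epsilon)$ of points that guarantees an $\epsilon$-dense dilate lies between $c\epsilon^{-2}$ and $\epsilon^{-2-o(1)}$. We determine its order of magnitude by showing that $(\frac12 - o(1))\epsilon^{-2} \leq k(\epsilon) \leq (8+o(1))\epsilon^{-2}$. We also show that fewer points suffice when no two of them differ by a rational with small denominator. In particular, any $k$ distinct real numbers have a real dilate whose largest gap modulo one is at most $k^{-1/2}(\log k)^{-5/18+o(1)}$, and the analogous statement holds modulo a prime. This improves the square-root bounds of Alon-Peres and Konyagin-Ruzsa-Schlag.
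\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

Call a subset of $\bT = \bR/\bZ$ \textit{$\epsilon$-dense} if it meets every open arc of length $\epsilon$. Glasner \cite{Glasner79} discovered that, however an infinite set $X \subset \bT$ is placed and however small $\epsilon$ is, one of the dilates $nX = \{nx ~|~ x \in X\}$, $n \in \bN$, is $\epsilon$-dense. Berend-Peres \cite{Berend-Peres} found that a number of points depending only on $\epsilon$ is already enough, so the following quantity is finite.

\begin{mydef} For $\epsilon>0$, let $k(\epsilon)$ be the least integer such that every $X \subset \bT$ with $|X| \geq k(\epsilon)$ has an $\epsilon$-dense dilate $nX$ with $n \in \bN$. \end{mydef}

In the terminology of Bulinski-Fish \cite{BF1}, this is the best function $k$ for which the multiplicative action $\bN \curvearrowright \bT$ is \textit{$k$-uniformly Glasner}. Finding its order of magnitude is the basic quantitative problem of the subject. Berend-Peres proved that $c\epsilon^{-2} \leq k(\epsilon) \leq (c_1/\epsilon)^{c_2/\epsilon}$, and Alon-Peres then identified the correct exponent.

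\begin{thm}[Alon-Peres \cite{Alon-Peres}, see also the introduction of \cite{Kelly-Le}] \label{thm: AP} For small $\epsilon>0$ we have $$k(\epsilon) \ll \epsilon^{-2 - \frac{3}{\log\log(1/\epsilon)}}.$$ \end{thm}

The method of Alon-Peres has since been adapted to polynomial matrices by Kelly-L\^{e} \cite{Kelly-Le}, Bulinski-Fish \cite{BF1} and Shparlinski \cite{Shparlinski}, and to groups of toral automorphisms by Dong \cite{Dong1} and Bulinski-Fish \cite{BF1, BF2}. Second moment arguments of the same kind appear in the recent work of Kra-Schmieding \cite{KS} and Fish-Sanadhya \cite{FS} on invariant random compact sets. For the circle itself, Theorem~\ref{thm: AP} has to our knowledge not been improved. Its proof counts the triples $(x,x',m) \in X \times X \times [1,M]$ with $m(x-x')=0$, and this count can exceed $M|X|$ by an unbounded factor, for instance when $X$ is a subgroup of highly composite order. Our main result shows that $k(\epsilon)$ nevertheless has order exactly $\epsilon^{-2}$.

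\begin{thm} \label{thm: main} As $\epsilon \to 0$ we have $$\left(\tfrac12 - o(1)\right)\epsilon^{-2} \leq k(\epsilon) \leq (8+o(1))\,\epsilon^{-2}.$$ \end{thm}

Thus every set of $k$ points has a dilate whose largest gap is $O(k^{-1/2})$, and this is best possible. The sets giving the lower bound are unions of cosets of finite subgroups of order $O(\sqrt{k})$. It is natural to ask what happens in the absence of such structure, and two cases of this question are classical. For a set of $k$ residues modulo a prime $p$, the second moment argument of \cite{Alon-Peres} gives a dilate with largest gap $O(p/\sqrt{k})$. For $k$ distinct real numbers and a real multiplier, the problem is attributed to Koml\'{o}s. Konyagin-Ruzsa-Schlag \cite{KRS} showed that in the worst case the largest gap of the best dilate has order between $(\log k)/k$ and $k^{-1/2}$. Our second result goes below the square root in both settings.

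\begin{thm} \label{thm: second} For each $c<5/18$ there exists $k_0$ with the following property. Let $X \subset \bT$ have $k \geq k_0$ elements, and suppose that $m(x-x') \neq 0$ for all distinct $x,x' \in X$ and all integers $1 \leq m<k$. Then $nX$ is $k^{-1/2}(\log k)^{-c}$-dense for some $n \in \bN$. \end{thm}

\begin{corol} \label{corol: Komlos} Let $c<5/18$ and $k \geq k_0(c)$.
\begin{enumerate}
\item For any distinct $a_1, \ldots, a_k \in \bR$ there exists $\alpha \in \bR$ such that $\{\alpha a_1, \ldots, \alpha a_k\}$ is $k^{-1/2}(\log k)^{-c}$-dense modulo one.
\item If $p$ is prime, then every set of $k$ elements of $\bZ/p\bZ$ has a dilate in which cyclically consecutive elements differ by less than $p\,k^{-1/2}(\log k)^{-c}$.
\end{enumerate}
\end{corol}

\begin{proof} For (1), choose $\alpha_0$ so that $\alpha_0(a_i-a_j)$ is irrational for all $i \neq j$, and apply Theorem~\ref{thm: second} to the points $\alpha_0a_i$. For (2), identify $\bZ/p\bZ$ with the subgroup of $\bT$ of order $p \geq k$. \end{proof}

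\begin{remark} We do not know whether $\epsilon^2k(\epsilon)$ converges, and we know of no example that improves the constant $\frac12$. Corollary~\ref{corol: Komlos} shows that $k^{-1/2}$ is not the answer to the problem of Koml\'{o}s, but it leaves open whether the exponent $\frac12$ can be improved. \end{remark}

Both proofs start from the observation that a gap of length $\epsilon$ in $qY$ pulls back to $q$ empty arcs of length $\epsilon/q$ for $Y$. We have no control over the positions of these arcs. We show that, whatever their positions, the arcs coming from $q \leq Q$ cover a set of measure $\gg \epsilon Q$, as long as $Q$ is a little smaller than $\epsilon^{-1/3}$ (Proposition~\ref{prop: union}). So if no dilate of $Y$ is $\epsilon$-dense, the squares of the gaps of $Y$ add up to $\gg \epsilon^2\log(1/\epsilon)$. On the other hand, the integrality of a discriminant lets us arrange that this sum is $\ll (\log k)/k$. The two logarithms cancel, and this gives Theorem~\ref{thm: main}. For Theorem~\ref{thm: second} we place on the empty arcs a test function whose Fourier transform is concentrated on integers with abnormally many prime factors. The saving comes from the rarity of such integers.

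Several of these ingredients have precedents. Converting one long gap into many short ones is reminiscent of the method of Burgess \cite{Burgess}. Discriminants are used to control the distribution of points on the circle in Bilu's theorem \cite{Bilu}, in the tradition of Erd\H{o}s-Tur\'{a}n \cite{ET}. Lemma~\ref{lemma: Rogers} is a weak form of a theorem of Rogers on unions of residue classes (see \cite[Chapter V]{HR}), and the use of cycles in a graph to produce relations between rationals goes back to \cite{Alon-Peres}. Unions of the type in Proposition~\ref{prop: union} also occur in Khintchine's theorem with a moving target; see Michaud-Ram\'{i}rez \cite{MR}, where they are estimated through pairwise intersections. In our setting that estimate would lose precisely the logarithm that we need. Finally, the saving in Theorem~\ref{thm: second} has the same source as the saving in the multiplication table problem of Erd\H{o}s \cite{Erdos}.

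\section{A gap in every dilate implies many gaps in one dilate}

This section contains the proof of Theorem~\ref{thm: main}. The lower bound comes from an inhomogeneous version of the Farey fractions.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm: main}] Let $M = \lfloor 1/\epsilon \rfloor$, fix an irrational $\gamma \in (0,1)$ and put $$X = \left\{ \frac{b+\gamma}{m} ~\Big|~ b,m \in \bZ,\ 0 \leq b<m \leq M \right\}.$$ These $M(M+1)/2$ points of $(0,1)$ are distinct because $\gamma$ is irrational. Given $n \in \bN$, let $\alpha \in [0,1)$ be the fractional part of $n\gamma$. Every real number representing a point of $nX$ has the form $(j+\alpha)/m$ with $j \in \bZ$ and $1 \leq m \leq M$. It is at least $\alpha/M$ if $j \geq 0$, and at most $(\alpha-1)/M$ if $j<0$. So $nX$ misses an open arc of length $1/M \geq \epsilon$, and $k(\epsilon)>M(M+1)/2$. \end{proof}

From now on we write $e(t) = \exp(2\pi i t)$, and $\|t\|$ is the distance from $t \in \bT$ to $0$. We let $C_q$ be the subgroup of $\bT$ of order $q$, and $C_q^*$ its set of generators. We will often use the fact that an element $r \in \bT$ of order at most $N$ with $\|r\|<1/N$ is zero. We will also use the estimate
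\begin{equation} \label{eq: gcd sum} \sum_{a,a' \leq A} \gcd(a,a') \leq \sum_{d \leq A} d(A/d)^2 \leq A^2(1+\log A) \qquad (A \geq 1). \end{equation}

\subsection{Sets with large discriminant}

For a finite non-empty $Y \subset \bT$, the \textit{gaps} of $Y$ are the components of $\bT \setminus Y$. Let $S(Y)$ be the sum of the squares of their lengths, and let $$\Delta(Y) = \prod_{\substack{x,y \in Y \\ x \neq y}} |e(x)-e(y)|.$$

\begin{lemma} \label{lemma: discriminant} Suppose that some set of $k$ points of $\bT$ has no $\epsilon$-dense dilate. Then there is a set $Y$ of $k$ points which has no $\epsilon$-dense dilate and satisfies $\Delta(Y) \geq 1$. \end{lemma}

\begin{proof} List the given set as $x = (x_1, \ldots, x_k) \in \bT^k$, and let $G$ be the closure of $\{nx ~|~ n \in \bN\}$. This is a closed subgroup of $\bT^k$. The tuples whose coordinates all avoid some open arc of length $\epsilon$ form a closed set, which therefore contains $G$. Since $G$ is the product of a torus and a finite group, its torsion points are dense in it. Choose a torsion point $h \in G$ so close to $x$ that its coordinates are distinct, and let $N$ be its order. The number $$\prod_{u \in (\bZ/N\bZ)^{\times}} \prod_{i \neq j} \big(e(uh_i)-e(uh_j)\big)$$ is the norm of a non-zero algebraic integer of the $N$-th cyclotomic field, so it is a non-zero rational integer. For some $u$ the inner product thus has modulus at least $1$. Take $Y = \{uh_1, \ldots, uh_k\}$, and note that all multiples of $uh$ lie in $G$. \end{proof}

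\begin{prop} \label{prop: square sum} If $|Y|=k$ and $\Delta(Y) \geq 1$, then $$S(Y) \leq \left(\frac{8}{\pi^2}+o(1)\right)\frac{\log k}{k}$$ as $k \to \infty$, uniformly in $Y$. \end{prop}

\begin{proof} Let $F(n) = \sum_{y \in Y} e(ny)$. For $0<r<1$ we have $|1-re(t)|^2 = (1-r)^2+r|1-e(t)|^2$, and so $|1-re(t)| \geq \sqrt{r}\,|1-e(t)|$. Together with $\Delta(Y) \geq 1$ this gives $$\sum_{n \geq 1} \frac{r^n}{n}|F(n)|^2 = -\sum_{x,y \in Y} \log|1-re(x-y)| \leq k\log\frac{1}{1-r}+\frac{k^2}{2}\log\frac1r.$$ Put $r = \exp(-s/k)$ with $0<s \leq 1$. The right hand side is then at most $k\log(2k/s)+ks/2$. Integrating over $s$ and using $\int_0^1 \exp(-sv)\,ds \geq 1/(1+v)$ for $v>0$, we obtain
\begin{equation} \label{eq: energy} \sum_{n \neq 0} \frac{|F(n)|^2}{|n|(1+|n|/k)} \leq 2k(\log k+2). \end{equation}

Now fix a non-zero smooth function $\psi \geq 0$ on $\bR$ supported in $(0,1)$, and set $$I = \int_{\bR}\psi, \qquad E = \int_{\bR}|\xi||\widehat{\psi}(\xi)|^2\,d\xi = \frac{1}{4\pi^2}\int_{\bR}\int_{\bR}\frac{|\psi(s)-\psi(t)|^2}{(s-t)^2}\,ds\,dt.$$ Lift $Y$ to a periodic subset of $\bR$. To each complementary interval $J = (a,a+\ell)$ attach the function $f_J(t) = \ell\,\psi((t-a)/\ell)$, and let $f = \sum_J f_J$. This is a smooth function on $\bT$ which vanishes on $Y$ and has $\widehat{f}(0) = I\,S(Y)$. The $f_J$ are non-negative and have disjoint supports, so $|f(s)-f(t)|^2 \leq \sum_J|f_J(s)-f_J(t)|^2$. Unfolding the sum over the integer translates of each gap, we get $$\sum_{n}|n||\widehat{f}(n)|^2 = \frac{1}{4\pi^2}\int_0^1\int_{\bR}\frac{|f(s)-f(t)|^2}{(s-t)^2}\,ds\,dt \leq E\,S(Y).$$ Since the lengths of the gaps add up to $1$, we also have $\sum_n n^2|\widehat{f}(n)|^2 = \|\psi'\|_2^2/4\pi^2$. Apply the Cauchy-Schwarz inequality and (\ref{eq: energy}) to the identity $0 = \sum_{y \in Y}f(y) = \sum_n \widehat{f}(n)F(n)$. The result is $$\big(k\,I\,S(Y)\big)^2 \leq \left(E\,S(Y)+\frac{\|\psi'\|_2^2}{4\pi^2k}\right) \cdot 2k(\log k+2),$$ and hence $S(Y) \leq (2E/I^2+o(1))(\log k)/k$.

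It remains to choose $\psi$. The function $\psi_0(t) = \sqrt{t(1-t)}\,\one_{[0,1]}(t)$ has $I = \pi/8$ and $|\widehat{\psi_0}(\xi)| = |J_1(\pi\xi)/4\xi|$, where $J_1$ is the Bessel function. As $\int_0^{\infty}J_1(v)^2\,dv/v = \frac12$, it has $E = 1/16$. By slightly shrinking its support and then mollifying, we find admissible $\psi$ with $2E/I^2$ arbitrarily close to $8/\pi^2$. \end{proof}

\subsection{Unions of shifted subgroups}

We next bound from below the size of a union of cosets of the groups $C_q$. The first lemma deals with exact coincidences between cosets, and the second with approximate ones. Here $\varphi$ is Euler's function.

\begin{lemma} \label{lemma: Rogers} Let $\cQ \subset \bN$ be finite, and for each $q \in \cQ$ let $V_q \subset \bT$ be a coset of $C_q$. Then $$\Big|\bigcup_{q \in \cQ}V_q\Big| \geq \sum_{q \in \cQ}\varphi(q).$$ \end{lemma}

\begin{proof} Let $R_q$ be the set of integers $n$ such that, for each prime power $p^j>1$ exactly dividing $q$, the least non-negative residue of $n$ modulo $p^j$ is at least $p^{j-1}$. It is a union of $\varphi(q)$ residue classes modulo $q$. Let $E_q$ be the space of functions $f$ supported on $V_q$ for which $\widehat{f}(n) = \sum_x f(x)e(-nx)$ vanishes outside $R_q$. By Fourier inversion on $C_q$ it has dimension $\varphi(q)$. It is therefore enough to show that the sum of the spaces $E_q$ is direct.

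Suppose that $\sum_q f_q = 0$ with $f_q \in E_q$ not all zero. Let $q$ be least with $f_q \neq 0$, and choose $r$ with $\widehat{f_q}(r) \neq 0$. For each prime $p$, let $r_p$ be the least non-negative residue of $r$ modulo the exact power of $p$ dividing $q$, so that $r_p=0$ if $p \nmid q$. Choose $n$ with $n \equiv r_p \pmod{p^j}$ for all prime powers $p^j$ dividing an element of $\cQ$. Then $n \equiv r \pmod q$, and so $\widehat{f_q}(n) \neq 0$. If $q' \in \cQ$ and $q'>q$, then some prime power $p^j$ exactly dividing $q'$ does not divide $q$. For this prime $r_p<p^{j-1}$, so $n \notin R_{q'}$ and $\widehat{f_{q'}}(n) = 0$. This contradicts $\sum_q f_q=0$. \end{proof}

\begin{lemma} \label{lemma: four cycles} Let $A \geq 1$ and $0<\delta<1/(4A^4)$. For each positive integer $a \leq A$ let $W_a$ be a coset of $C_a$. Let $N$ be the number of pairs $(a,w)$ with $w \in W_a$ such that $w$ is within $\delta$ of $W_b$ for some $b \leq A$ coprime to $a$. Then $N \leq A^{3/2}(1+\log A)^{1/2}$. \end{lemma}

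\begin{proof} For each such pair $(a,w)$ choose one such $b$, and a point $w' \in W_b$ with $\|w-w'\| \leq \delta$. Suppose that $w_1,w_2 \in W_a$ are given the same $b$. Then $(w_1-w_2)-(w_1'-w_2')$ lies in $C_{ab}$ and is within $2\delta$ of zero, so it is zero. Hence $w_1-w_2 \in C_a \cap C_b = \{0\}$. We may therefore denote the chosen points by $w_{a,b} \in W_a$ and $w'_{a,b} \in W_b$, where $b$ ranges over a set $B_a$ and $\sum_a|B_a| = N$. For fixed $a$ the points $w_{a,b}$ are distinct.

Let $b,b' \in B_a \cap B_{a'}$ and put $$\alpha = (w_{a,b}-w_{a,b'})-(w_{a',b}-w_{a',b'}) \in C_{aa'}, \qquad \beta = (w'_{a,b}-w'_{a',b})-(w'_{a,b'}-w'_{a',b'}) \in C_{bb'}.$$ The element $\alpha-\beta$ has order at most $A^4$ and $\|\alpha-\beta\| \leq 4\delta$, so $\alpha=\beta$. Since $aa'$ is coprime to $bb'$, this forces $\alpha=0$, and thus $w_{a,b}-w_{a,b'} \in C_a \cap C_{a'}$. It follows that $|B_a \cap B_{a'}| \leq \gcd(a,a')$. By the Cauchy-Schwarz inequality and (\ref{eq: gcd sum}), \[N^2 \leq A\sum_{b \leq A}|\{a ~|~ b \in B_a\}|^2 = A\sum_{a,a' \leq A}|B_a \cap B_{a'}| \leq A^3(1+\log A). \qedhere\] \end{proof}

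\begin{prop} \label{prop: union} For each $\theta>0$ there exist $Q_0,c_0>0$ with the following property. Let $Q \geq Q_0$ be real and $0<\epsilon \leq c_0Q^{-3}$. For each positive integer $q \leq Q$, let $I_q$ be an arbitrary open arc of length $\epsilon$ and let $A_q = \{t \in \bT ~|~ qt \in I_q\}$. Then $$\meas\Big(\bigcup_{q \leq Q}A_q\Big) \geq \left(\frac{6}{\pi^2}-\theta\right)\epsilon Q.$$ \end{prop}

\begin{proof} The set $A_q$ consists of $q$ arcs of length $\epsilon/q$, whose centres form a coset $V_q$ of $C_q$. Let $z$ be large in terms of $\theta$ and put $\eta = z^{-1/6}$. Factor each $q$ as $s(q)r(q)$, where $s(q)$ is composed of primes at most $z$ and $r(q)$ of primes exceeding $z$. The reciprocals of the possible values of $s(q)$ have a finite sum. So there is an integer $T = T(z)$ such that $s(q)>T$ for at most $\eta Q$ integers $q \leq Q$. Let $$\cQ = \{q ~|~ \eta Q<q \leq Q \text{ and } s(q) \leq T\}.$$ The mean value of $\varphi(q)/q$ is $6/\pi^2$, so $\sum_{q \in \cQ}\varphi(q)/q \geq (6/\pi^2-3\eta)Q$ when $Q$ is large. We take $c_0 = \min(1/T!,\eta/5)$, and divide $\cQ$ into classes $\cQ_r = \{q \in \cQ ~|~ r(q)=r\}$.

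We first consider a single class. All elements of $\cQ_r$ divide $N = r \cdot T!$, and $\epsilon N \leq 1$. Two points of $A_q$ differ by an element of $C_q$ plus an error smaller than $\epsilon$. Hence for $q \in \cQ_r$ and $t \in \bT$, the set $(t+C_N) \cap A_q$ is either empty or a single coset of $C_q$. Lemma~\ref{lemma: Rogers} gives $$\Big|(t+C_N) \cap \bigcup_{q \in \cQ_r}A_q\Big| \geq \sum_{q \in \cQ_r}\frac{\varphi(q)}{q}\,|(t+C_N) \cap A_q|,$$ and integrating over $t$ we find that
\begin{equation} \label{eq: one class} \meas\Big(\bigcup_{q \in \cQ_r}A_q\Big) \geq \epsilon\sum_{q \in \cQ_r}\frac{\varphi(q)}{q}. \end{equation}

We now compare different classes. For $q \in \cQ$, call an arc of $A_q$ \textit{bad} if it meets $A_{q'}$ for some $q' \in \cQ$ in another class. Its centre $x$ is then within $\delta = \epsilon/(\eta Q)$ of $V_{q'}$. Write $q=ga$ and $q'=gb$ with $a,b$ coprime, and put $A = Q/g$. Since $r(q) \neq r(q')$, one of $a,b$ has a prime factor exceeding $z$, and so $g<Q/z$. For each $j \leq A$ the set $W_j = gV_{gj}$ is a coset of $C_j$, and the point $gx \in W_a$ is within $g\delta$ of $W_b$. As $4g\delta A^4 = 4\epsilon A^3/\eta<1$, Lemma~\ref{lemma: four cycles} shows that for a given $g$ there are $O(A^{5/3})$ possibilities for the pair $(a,gx)$. Each of them comes from $g$ values of $x$. So the total length of the bad arcs is $$\ll \delta\sum_{g<Q/z}g(Q/g)^{5/3} \ll \delta Q^2z^{-1/3} = \eta\epsilon Q.$$ Once the bad arcs are deleted, the unions in (\ref{eq: one class}) for different $r$ are disjoint. The whole union thus has measure at least $(6/\pi^2-O(\eta))\epsilon Q$, with an absolute implied constant. \end{proof}

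\begin{proof}[Proof of the upper bound in Theorem~\ref{thm: main}] Fix $\kappa>8$ and let $k = \lceil\kappa\epsilon^{-2}\rceil$. Suppose that, for arbitrarily small $\epsilon$, some set of $k$ points has no $\epsilon$-dense dilate. Let $Y$ be given by Lemma~\ref{lemma: discriminant}. By Proposition~\ref{prop: square sum},
\begin{equation} \label{eq: S upper} S(Y) \leq \left(\frac{16}{\kappa\pi^2}+o(1)\right)\epsilon^2\log\frac{1}{\epsilon}. \end{equation}

For $t \notin Y$ let $\ell(t)$ be the length of the gap containing $t$. For every $q \in \bN$ the set $qY$ misses an open arc $I_q$ of length $\epsilon$. So $Y$ misses $A_q = \{t ~|~ qt \in I_q\}$, and $\ell \geq \epsilon/q$ on $A_q$. Fix $0<\theta<6/\pi^2$, take $Q_0,c_0$ from Proposition~\ref{prop: union}, and let $Q_1 = (c_0/\epsilon)^{1/3}$. Applying that proposition with $Q = \epsilon/s$ gives $$\meas\{t ~|~ \ell(t) \geq s\} \geq \left(\frac{6}{\pi^2}-\theta\right)\frac{\epsilon^2}{s} \qquad \text{for } \frac{\epsilon}{Q_1} \leq s \leq \frac{\epsilon}{Q_0}.$$ Therefore $$S(Y) = \int_{\bT}\ell(t)\,dt = \int_0^{\infty}\meas\{\ell \geq s\}\,ds \geq \left(\frac{6}{\pi^2}-\theta\right)\epsilon^2\log\frac{Q_1}{Q_0} = \left(\frac{2}{\pi^2}-\frac{\theta}{3}-o(1)\right)\epsilon^2\log\frac{1}{\epsilon}.$$ Since $16/\kappa<2$, this contradicts (\ref{eq: S upper}) if $\theta$ is small enough. \end{proof}

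\section{Sets without small rational differences}

We turn to Theorem~\ref{thm: second}. Fix $0<c<5/18$, let $k$ be large, and let $X$ satisfy the hypothesis of the theorem. Put $$L = \log k, \qquad \epsilon = k^{-1/2}L^{-c},$$ and assume for a contradiction that no dilate of $X$ is $\epsilon$-dense. All asymptotic notation in this section refers to $k \to \infty$ and is uniform in $X$.

\subsection{Choosing the moduli and the dilate}

Set $$\tau = \log L, \qquad z = \exp(\tau^2), \qquad Z = \exp(L/\tau^4), \qquad B = k^{1/100}.$$ Note that $z$ is larger than any fixed power of $L$. Let $\cP$ be the set of primes in $(z,Z]$, and let $\cN$ be the set of squarefree products of these primes, including $1$. For $n \neq 0$, let $\omega(n)$ be the number of primes of $\cP$ dividing $n$. By Mertens' estimates we have $\sum_{p \in \cP}1/p = \tau-6\log\tau+o(1)$, and so for fixed $t>0$
\begin{equation} \label{eq: Mertens} \prod_{p \in \cP}\left(1+\frac{t}{p}\right) = L^{t+o(1)}. \end{equation}
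We also need the following standard bound, valid for fixed $t>0$ and all $x \geq 1$:
\begin{equation} \label{eq: mean value} \sum_{\substack{n \leq x \\ n \in \cN}}t^{\omega(n)} \ll_t x(\log 2x)^{t-1}. \end{equation}
It holds even for the sum over all squarefree $n \leq x$, with all prime factors counted \cite[Theorem 2.14]{MV}.

\begin{lemma} \label{lemma: moduli} There exists $1 \leq Q \leq 2Z^{12}$ such that the set $\cQ = \{q \in \cN ~|~ Q/2<q \leq Q,\ \omega(q) \leq 9\tau\}$ satisfies $$\sum_{q \in \cQ}(9/4)^{\omega(q)}q \geq Q^2L^{5/4-o(1)}.$$ \end{lemma}

\begin{proof} Choose $q \in \cN$ at random with probability proportional to $(9/4)^{\omega(q)}/q$. By (\ref{eq: Mertens}) these weights add up to $L^{9/4+o(1)}$. A prime $p \in \cP$ divides $q$ with probability at most $9/(4p)$. So $\omega(q)$ has mean at most $9\tau/4$, and $\log q$ has mean at most $3\log Z$. By Markov's inequality, with probability at least $\frac12$ we have both $\omega(q) \leq 9\tau$ and $q \leq Z^{12}$. Now cover $[1,Z^{12}]$ by at most $L$ intervals of the form $(Q/2,Q]$, and pick the one on which these $q$ have the largest total weight. \end{proof}

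Fix this $Q = k^{o(1)}$ and put $\delta = \epsilon/(4Q) = k^{-1/2+o(1)}$. Fix also a smooth even function $\Phi \geq 0$ on $\bR$, supported in $[-1,1]$, with $\int\Phi=1$ and $\widehat{\Phi} \geq 0$. Let $\Phi_{\delta}$ be the periodization of $\delta^{-1}\Phi(t/\delta)$. Its Fourier coefficients $v(n) = \widehat{\Phi}(\delta n)$ satisfy $v(0)=1$ and $0 \leq v(n) \ll (1+\delta|n|)^{-10}$. For fixed $t>1$ and all $x \geq 1$ we have $$\sum_{1 \leq n \leq x}t^{\omega(n)} = \sum_{d \in \cN}(t-1)^{\omega(d)}\lfloor x/d\rfloor \leq xL^{t-1+o(1)},$$ so partial summation gives
\begin{equation} \label{eq: weighted mean} \sum_{n \neq 0}v(n)t^{\omega(n)} \leq \delta^{-1}L^{t-1+o(1)}. \end{equation}
The next lemma is the only place where the hypothesis on the differences of $X$ is used.

\begin{lemma} \label{lemma: dilate} There exists $u \in \bN$ such that $F(n) = \sum_{x \in X}e(nux)$ satisfies $$\sum_{n \neq 0}v(n)(9/4)^{\omega(n)}|F(n)|^2 \leq k\delta^{-1}L^{5/4+o(1)}.$$ \end{lemma}

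\begin{proof} For any $u$, the bounds $|F(n)| \leq k$ and $(9/4)^{\omega(n)} \leq |n|$ show that the terms with $|n| \geq k$ contribute $O(k^4(\delta k)^{-10}) = o(1)$. For $0<|n|<k$, the mean value of $|F(n)|^2$ over $u \in \bN$ is the number of pairs $x,x' \in X$ with $n(x-x')=0$, which is $k$. The claim now follows from (\ref{eq: weighted mean}). \end{proof}

Fix this $u$. For each $q \in \cQ$ the set $quX$ misses an open arc of length $\epsilon$. Hence there is a coset $$V_q = t_q+C_q$$ whose distance from $uX$ is at least $\epsilon/(2q)>\delta$.

\subsection{Removing coincidences}

Call a pair $(q,b)$ \textit{admissible} if $q \in \cQ$, $b \in \cN$, $b \leq B$ and $\gcd(q,b)=1$. If every $t_q$ were zero, then $t_q+C_q^*+C_b^*$ would be the set of fractions with denominator exactly $qb$, and different values of $qb$ would give well separated sets. We show that this remains nearly true for arbitrary shifts $t_q$, once $C_q^*$ is replaced by a suitable large subset of $C_q$.

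\begin{prop} \label{prop: pruning} There are sets $R_{q,p} \subset C_p$ with $|R_{q,p}| \leq z^{2/3}$, for $q \in \cQ$ and primes $p \mid q$, with the following property. Let $$U_q = t_q+\sum_{p \mid q}(C_p \setminus R_{q,p}) \subset V_q.$$ For admissible $(q,b)$ and $(q',b')$, let $N(q,b;q',b')$ be the number of pairs $(s,s') \in (U_q+C_b^*) \times (U_{q'}+C_{b'}^*)$ with $\|s-s'\| \leq \delta$. Then
\begin{equation} \label{eq: trivial count} N(q,b;q',b') \leq \gcd(qb,q'b'), \end{equation}
and, summing over admissible pairs,
\begin{equation} \label{eq: off diagonal} \sum_{qb \neq q'b'}\frac{N(q,b;q',b')}{bb'} \leq Q^2z^{-1/8}L^{O(1)}. \end{equation}
\end{prop}

\begin{proof} An element $r \in \bT$ of squarefree order can be written uniquely as a finite sum $\sum_p r^{(p)}$ with $r^{(p)} \in C_p$. Let $D = Q^2B^2$, so that $4\delta D^4<1$. Call an ordered pair of distinct $q,q' \in \cQ$ \textit{linked} if $t_q-t_{q'}$ is within $\delta$ of an element whose order lies in $\cN$ and is at most $D$. Such an element is unique, and we denote it by $r(q,q')$. The \textit{label} of a linked pair consists of the integer $a = q/\gcd(q,q')$ and the components $r(q,q')^{(p)}$ for $p \mid a$. Let $H = \sqrt{z}$. Call a linked pair $(q,q')$ \textit{popular} if at least $a/H$ linked pairs $(q,q'')$ have the same label as it, and \textit{unpopular} otherwise. Define $$R_{q,p} = \{-r(q,q')^{(p)} ~|~ (q,q') \text{ is popular and } p \nmid q'\}.$$ Given $q$ and $a \mid q$, there are at most $Qa/q \leq 2a$ elements $q'' \in \cQ$ with $\gcd(q,q'') = q/a$. So at most $2H$ labels with this value of $a$ belong to popular pairs $(q,q')$. Each element of $R_{q,p}$ is determined by such a label, and therefore $|R_{q,p}| \leq 2H \cdot 2^{9\tau} \leq z^{2/3}$.

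We claim that
\begin{equation} \label{eq: unpopular} \sum_{(q,q') \text{ unpopular}}\gcd(q,q') \ll Q^2z^{-1/8}L. \end{equation}
Fix $g \leq Q$ and put $A = Q/g$. Let $\mathcal{E}$ be the set of coprime pairs $(a,a')$ for which $(ga,ga')$ is unpopular; here $a,a' \leq A$. Let $K$ be the number of quadruples $(a_1,a_2,a_1',a_2')$ with all four pairs $(a_i,a_j')$ in $\mathcal{E}$. Two applications of the Cauchy-Schwarz inequality give $|\mathcal{E}|^4 \leq A^4K$. For such a quadruple write $r_{ij} = r(ga_i,ga_j')$. The element $r_{11}-r_{12}-r_{21}+r_{22}$ has order at most $D^4$ and is within $4\delta$ of zero, so $$r_{11}-r_{12} = r_{21}-r_{22}.$$ The order of the right hand side is determined by $a_2,a_1',a_2'$. It has at most $L$ prime factors, all larger than $z$. So there are at most $A^4L/z$ quadruples in which $a_1$ is not coprime to this order. In every other quadruple we have $r_{11}^{(p)} = r_{12}^{(p)}$ for all $p \mid a_1$, which means that $(ga_1,ga_1')$ and $(ga_1,ga_2')$ have the same label. These pairs are unpopular, so $a_1$ and $a_1'$ leave at most $A/H$ choices for $a_2'$. Hence $K \leq A^4(L/z+1/H) \leq 2A^4/H$, and $|\mathcal{E}| \leq 2A^2z^{-1/8}$. Multiplying by $g$ and summing over $g \leq Q$ proves (\ref{eq: unpopular}).

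Now let $(s,s')$ be counted by $N(q,b;q',b')$. Write $s = t_q+\xi+\eta$ with $t_q+\xi \in U_q$ and $\eta \in C_b^*$, and similarly $s' = t_{q'}+\xi'+\eta'$. The element $$r = (\xi'+\eta')-(\xi+\eta)$$ is within $\delta$ of $t_q-t_{q'}$, and its order lies in $\cN$ and is at most $D$. If $q=q'$, then $r=0$, so $\eta=\eta'$ and $b=b'$. If $q \neq q'$, then $(q,q')$ is linked and $r = r(q,q')$. In both cases $r$ depends only on $q$ and $q'$. An element of $\bT$ can be written as a difference of elements of $C_{q'b'}$ and $C_{qb}$ in at most $\gcd(qb,q'b')$ ways, and (\ref{eq: trivial count}) follows.

Suppose in addition that $qb \neq q'b'$, so that $(q,q')$ is linked. Both products are squarefree. By symmetry, at the cost of a factor $2$ in (\ref{eq: off diagonal}), we may assume that some prime $p_0$ divides $qb$ but not $q'b'$. There are two cases.
\begin{enumerate}
\item[(i)] $p_0 \mid q$. Then $-r^{(p_0)} = \xi^{(p_0)} \notin R_{q,p_0}$, so $(q,q')$ is unpopular.
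\item[(ii)] $p_0 \mid b$. Then $-r^{(p_0)} = \eta^{(p_0)} \neq 0$, so $p_0$ divides the order of $r(q,q')$.
\end{enumerate}
For fixed $q,q' \in \cQ$, consider the sum of $\gcd(qb,q'b')/(bb')$ over all $b,b' \in \cN$ coprime to $q,q'$ respectively. It factors over the primes of $\cP$. The factor at $p$ is $p$, $2$ or $1+3/p$ according as $p$ divides both, one or neither of $q,q'$. The sum is therefore at most $$\gcd(q,q')\,2^{18\tau}\prod_{p \in \cP}(1+3/p) \leq \gcd(q,q')L^{O(1)}.$$ By (\ref{eq: trivial count}) and (\ref{eq: unpopular}), case (i) thus contributes at most $Q^2z^{-1/8}L^{O(1)}$ to (\ref{eq: off diagonal}). In case (ii), replacing $b$ by $b/p_0$ does not change $\gcd(qb,q'b')$. For fixed $q,q'$ there are at most $L$ possible primes $p_0$, each larger than $z$. So case (ii) contributes at most $z^{-1}L^{O(1)}\sum_{q,q'}\gcd(q,q')$, which is at most $Q^2z^{-1}L^{O(1)}$ by (\ref{eq: gcd sum}). \end{proof}

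\subsection{Constructing the test function}

We identify a finitely supported function on $\bT$ with the corresponding measure $\mu$, and write $\widehat{\mu}(n) = \sum_t\mu(t)e(-nt)$. For $p \in \cP$ let $\rho_p = \frac1p\one_{C_p^*}$, so that $\widehat{\rho_p}(n) = \one_{p \mid n}-\frac1p$. Define $$m_p(n) = 1-\tfrac13\widehat{\rho_p}(n), \qquad m(n) = \prod_{p \in \cP}m_p(n).$$ Thus $m_p(n)$ equals $1+\frac{1}{3p}$ if $p \nmid n$, and equals $\frac23+\frac{1}{3p} \geq \frac23(1+\frac{1}{3p})$ if $p \mid n$. By (\ref{eq: Mertens}) we have $m(n) \geq (2/3)^{\omega(n)}L^{1/3-o(1)}$ for $n \neq 0$, and Lemma~\ref{lemma: dilate} yields
\begin{equation} \label{eq: F side} \sum_{n \neq 0}v(n)\frac{|F(n)|^2}{m(n)^2} \leq k\delta^{-1}L^{5/4-2/3+o(1)}. \end{equation}

The function $1/m_p$ has period $p$, so it is the Fourier transform of a measure on $C_p$. With $U_q$ as in Proposition~\ref{prop: pruning}, the formula $$\widehat{\sigma}(n) = \sum_{q \in \cQ}(3/2)^{\omega(q)}\,\widehat{\one_{U_q}}(n)\prod_{p \mid q}\frac{1}{m_p(n)}$$ therefore defines a measure $\sigma$ supported on $\bigcup_{q \in \cQ}V_q$. Each $q \in \cQ$ has at most $9\tau$ prime factors, all larger than $z$. So $|U_q| = (1-o(1))q$ and $\prod_{p \mid q}m_p(0)^{-1} = (1-o(1))(3/2)^{\omega(q)}$, and Lemma~\ref{lemma: moduli} gives
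\begin{equation} \label{eq: mass} \widehat{\sigma}(0) \geq Q^2L^{5/4-o(1)}. \end{equation}

\begin{prop} \label{prop: sigma side} We have $$\sum_{n \neq 0}v(n)\,|m(n)\widehat{\sigma}(n)|^2 \leq \delta^{-1}Q^2L^{5/4+1/9+o(1)}.$$ \end{prop}

\begin{proof} Expanding the product of $m_p$ over the primes $p \nmid q$, we get $$m(n)\widehat{\sigma}(n) = \sum_{q \in \cQ}\ \sum_{\substack{b \in \cN \\ \gcd(b,q)=1}}(3/2)^{\omega(q)}(-1/3)^{\omega(b)}\,\widehat{\one_{U_q}}(n)\prod_{p \mid b}\widehat{\rho_p}(n) = G_1(n)+G_2(n),$$ where $G_1$ collects the terms with $b \leq B$ and $G_2$ those with $b>B$.

We first dispose of $G_2$. Let $n \neq 0$. The transform of $\one_{C_p \setminus R_{q,p}}$ at $n$ has modulus at most $p$ if $p \mid n$, and at most $|R_{q,p}| \leq z$ otherwise. Hence $$\sum_{q \in \cQ}|\widehat{\one_{U_q}}(n)| \leq z^{9\tau}\sum_{q \in \cQ}\gcd(q,n) \leq \exp(9\tau^3)\,Q\,2^{\omega(n)}.$$ If $b \in \cN$ and $b>B$, then $\omega(b) \geq \log B/\log Z = \tau^4/100$. Moreover $\prod_{p \in \cP}(1+|\widehat{\rho_p}(n)|) \leq 2^{\omega(n)}L^{1+o(1)}$. Together these bounds give $$|G_2(n)| \leq Q\,4^{\omega(n)}\exp\left(-\tau^4/100+O(\tau^3)\right),$$ and so $\sum_{n \neq 0}v(n)|G_2(n)|^2 \leq \delta^{-1}Q^2$ by (\ref{eq: weighted mean}).

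The function $G_1$ is the transform of the real measure $$\nu = \sum_{(q,b) \text{ admissible}}(3/2)^{\omega(q)}(-1/3)^{\omega(b)}\,b^{-1}\one_{U_q+C_b^*}.$$ Consequently $$\sum_{n}v(n)|G_1(n)|^2 = \iint\Phi_{\delta}(s-s')\,d\nu(s)\,d\nu(s') \ll \frac{1}{\delta}\sum_{(q,b),(q',b')}\frac{(3/2)^{\omega(q)+\omega(q')}}{3^{\omega(b)+\omega(b')}} \cdot \frac{N(q,b;q',b')}{bb'}.$$ Since $(3/2)^{18\tau} = L^{O(1)}$, the estimate (\ref{eq: off diagonal}) shows that the terms with $qb \neq q'b'$ contribute at most $Q^2$ to the last sum. If $qb=q'b'$, put $g = \gcd(q,q')$ and write $$q = ga, \qquad q' = ga', \qquad b = a'h, \qquad b' = ah,$$ with $g,a,a',h \in \cN$. By (\ref{eq: trivial count}) we have $N(q,b;q',b')/(bb') \leq g/h$. So these terms contribute at most $$\sum_{h \in \cN}\frac{9^{-\omega(h)}}{h}\sum_{\substack{g \leq Q \\ g \in \cN}}(9/4)^{\omega(g)}g\Bigg(\sum_{\substack{a \leq Q/g \\ a \in \cN}}2^{-\omega(a)}\Bigg)^2 \leq L^{1/9+o(1)}Q^2\sum_{\substack{g \leq Q \\ g \in \cN}}\frac{(9/4)^{\omega(g)}}{g\log(2Q/g)},$$ by (\ref{eq: Mertens}) and (\ref{eq: mean value}). By (\ref{eq: mean value}) again, the range $2^{-j-1}Q<g \leq 2^{-j}Q$ contributes $O(L^{5/4}/(j+1))$ to the sum on the right. Only $0 \leq j \leq L$ occur, so that sum is at most $L^{5/4+o(1)}$. \end{proof}

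\begin{proof}[Proof of Theorem~\ref{thm: second}] The support of $\sigma$ is at distance more than $\delta$ from $uX$. Hence $$0 = \sum_{x \in X}(\sigma*\Phi_{\delta})(ux) = k\,\widehat{\sigma}(0)+\sum_{n \neq 0}v(n)\widehat{\sigma}(n)F(n).$$ Write $\widehat{\sigma}F = (m\widehat{\sigma})(F/m)$ and apply the Cauchy-Schwarz inequality. From (\ref{eq: mass}), Proposition~\ref{prop: sigma side} and (\ref{eq: F side}) we obtain $$kQ^2L^{5/4-o(1)} \leq \left(\delta^{-1}Q^2L^{5/4+1/9+o(1)}\right)^{1/2}\left(k\delta^{-1}L^{5/4-2/3+o(1)}\right)^{1/2} = \delta^{-1}Q\sqrt{k}\,L^{5/4-5/18+o(1)}.$$ As $\delta = \epsilon/(4Q)$, this says that $\epsilon\sqrt{k} \leq L^{-5/18+o(1)}$. But $\epsilon\sqrt{k} = L^{-c}$ with $c<5/18$, which is a contradiction for large $k$. \end{proof}

\begin{thebibliography}{99}

\bibitem{Alon-Peres} N. Alon and Y. Peres, \textit{Uniform dilations}, Geom. Funct. Anal. 2 (1992), 1--28.

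\bibitem{Berend-Peres} D. Berend and Y. Peres, \textit{Asymptotically dense dilations of sets on the circle}, J. London Math. Soc. (2) 47 (1993), 1--17.

\bibitem{Bilu} Y. Bilu, \textit{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997), 465--476.

\bibitem{BF1} K. Bulinski and A. Fish, \textit{Glasner property for unipotently generated group actions on tori}, Israel J. Math. 255 (2023), 109--122.

\bibitem{BF2} K. Bulinski and A. Fish, \textit{Glasner property for linear group actions and their products}, Math. Z. 303 (2023), Paper No. 99.

\bibitem{Burgess} D. A. Burgess, \textit{The distribution of quadratic residues and non-residues}, Mathematika 4 (1957), 106--112.

\bibitem{Dong1} C. Dong, \textit{On density of infinite subsets I}, Discrete Contin. Dyn. Syst. 39 (2019), 2343--2359.

\bibitem{Erdos} P. Erd\H{o}s, \textit{An asymptotic inequality in the theory of numbers}, Vestnik Leningrad. Univ. 15 (1960), 41--49.

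\bibitem{ET} P. Erd\H{o}s and P. Tur\'{a}n, \textit{On the distribution of roots of polynomials}, Ann. of Math. (2) 51 (1950), 105--119.

\bibitem{FS} A. Fish and S. Sanadhya, \textit{Criterion for Glasner property and IC-rigidity for actions on homogeneous space}, arXiv:2611.20816.

\bibitem{Glasner79} S. Glasner, \textit{Almost periodic sets and measures on the torus}, Israel J. Math. 32 (1979), 161--172.

\bibitem{HR} H. Halberstam and K. F. Roth, \textit{Sequences}, Clarendon Press, Oxford, 1966.

\bibitem{Kelly-Le} M. Kelly and T. H. L\^{e}, \textit{Uniform dilations in higher dimensions}, J. London Math. Soc. (2) 88 (2013), 925--940.

\bibitem{KRS} S. V. Konyagin, I. Z. Ruzsa and W. Schlag, \textit{On uniformly distributed dilates of finite integer sequences}, J. Number Theory 82 (2000), 165--187.

\bibitem{KS} B. Kra and S. Schmieding, \textit{IC-rigidity and generalizations of a theorem of Mahler}, arXiv:2611.05607.

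\bibitem{MR} G. Michaud and F. A. Ram\'{i}rez, \textit{Toward Khintchine's theorem with a moving target: extra divergence or finitely centered target}, arXiv:2506.04187.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \textit{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Shparlinski} I. E. Shparlinski, \textit{On the Glasner property for matrices with polynomial entries}, arXiv:2111.05644.

\end{thebibliography}

\end{document}
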